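# Asymptotic energies of $S^2$-valued maps on polyhedra with tangent boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subset\mathbb R^3$ be a convex polyhedron. Let $E^{\inf}_P(h)$ be the infimum Dirichlet energy of unit-vector fields of homotopy type $h$ that are tangent to the faces and continuous away from the vertices. We prove that, as $h$ tends to infinity, $E^{\inf}_P(h)$ is asymptotic to the cost of a minimal connection in which whole spheres may travel anywhere in $P$, while hemispheres are confined to the faces. We also show that the lower bound $E^-_P(h)$ of Majumdar, Robbins and Zyskin has the correct order on every convex polyhedron. For a rectangular prism of aspect ratio $\kappa$, the supremum of $E_P^{\inf}/E_P^-$ lies between $\kappa$ and $C\kappa$; the previous upper bound was $C\kappa^3$. For reflection-symmetric classes in a prism we give an explicit formula with bounded error.

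## 1. Introduction

A theorem of Brezis, Coron and Lieb [1] relates the Dirichlet energy of $S^2$-valued maps to their topology. If integers $d^j$ with zero sum are prescribed as the degrees about finitely many points of $\mathbb R^3$, the infimum of the energy is $8\pi L(d)$. Here $L(d)$ is the length of a *minimal connection*: the least total length of segments pairing the positive points with the negative ones, counted with multiplicity. We seek the corresponding formula in a boundary-value problem that models nematic liquid crystals in polyhedral cells [2, 3, 4].

Let $P\subset\mathbb R^3$ be a compact convex polyhedron with vertices $v^a$, faces $F^c$ and outward normals $\mathbf F^c$. Let $K^c\subset S^2$ be the great circle orthogonal to $\mathbf F^c$. A *tangent field* is a continuous map $n$ from $P$ minus its vertices to $S^2$ that sends each $F^c$ into $K^c$. On each edge it is constant and parallel to the edge, and its directions there are the *edge signs*. For a homotopy class $h$ of tangent fields, put
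$$E(n)=\int_P|\nabla n|^2,\qquad E^{\inf}_P(h)=\inf_{n\in h}E(n).$$

The circles $K^c$ cut $S^2$ into *sectors* $S^\sigma$, of areas $A^\sigma$. Let $C^a$ be a *cleaved surface*, that is, a small disc in $P$ cutting off $v^a$, with normal pointing towards $v^a$. The degree of $n|_{C^a}$ at $s\in S^2$ is an integer $w^a(s)$, constant on each sector. Its values $w^{a\sigma}$ are the *wrapping numbers*, and they determine the homotopy class ([2, Appendix], [5]). Majumdar, Robbins and Zyskin proved the following.

**Theorem 1.1** [2]. *For every $P$ and $h$,*
$$E^{\inf}_P(h)\ge E^-_P(h):=\sum_\sigma 2A^\sigma L\big((w^{a\sigma})_a\big).$$
*If $P$ is a rectangular prism with sides $L_x\ge L_y\ge L_z$ and $\kappa=L_x/L_z$, then $E^{\inf}_P(h)\le C\kappa^3E^-_P(h)$.*

Throughout, $C$ denotes an absolute constant, and subscripts indicate any dependence on parameters. The paper [2] leaves open whether an upper bound holds for other polyhedra, and whether $\kappa^3$ is optimal. We answer both questions and determine $E^{\inf}_P$ to leading order.

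Let $\chi^c$ be the indicator function of the hemisphere $\{s\cdot\mathbf F^c>0\}$, and put $u^c=\chi^c-\frac12$. Let $\Omega^a=\int_{S^2}w^a$ be the *trapped area*. Let $2\pi k^{ac}$ be the angle through which $n$ turns about $\mathbf F^c$ along the oriented arc $\partial C^a\cap F^c$. Thus $k^{ac}$ is a real-valued version of the kink number of [5]. The *charge* at $v^a$ is the function
$$t^a=\frac{\Omega^a}{4\pi}+\sum_{F^c\ni v^a}k^{ac}u^c .$$
It differs from $w^a$ by a function that depends only on the edge signs (Lemma A.1). We write $t(h)=\sum_at^a\delta_{v^a}$ and $w(h)=\sum_aw^a\delta_{v^a}$.

For a subset $G\subset P$, define a space of functions on $S^2$ by
$$V_G=\operatorname{span}\big(\{1\}\cup\{\chi^c: G\subset F^c\}\big),\qquad \|m\|=\int_{S^2}|m| .$$
A *network* is a finite family of segments $I_i=[p_i,q_i]\subset P$ with multiplicities $m_i\in V_{I_i}$. Its *boundary* and its *cost* are
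$$\sum_im_i(\delta_{q_i}-\delta_{p_i})\qquad\text{and}\qquad 2\sum_i\|m_i\|\,|I_i| .$$
So a whole sphere may travel anywhere, at cost $8\pi$ per unit length. A hemisphere bounded by $K^c$ may travel in $F^c$, at cost $4\pi$ per unit length. On an edge, hemispheres from the two adjacent faces may partly cancel. Let $M_P(h)$ be the infimum cost of networks with boundary $t(h)$.

**Theorem 1.2.** *For every convex polyhedron $P$, every $\epsilon>0$ and every $h$,*
$$(1-\epsilon)M_P(h)-C_{P,\epsilon}\le E^{\inf}_P(h)\le(1+\epsilon)M_P(h)+C_{P,\epsilon}.\tag{1.1}$$
*Hence $E^{\inf}_P(h)/M_P(h)\to1$ along every sequence of distinct homotopy classes. Moreover, for every $h$,*
$$E^{\inf}_P(h)\le C_P\,E^-_P(h).\tag{1.2}$$

For prisms we obtain the optimal dependence on shape.

**Theorem 1.3.** *For every rectangular prism,*
$$\kappa\le\sup_h\frac{E^{\inf}_P(h)}{E^-_P(h)}\le C\kappa .$$

A class in a prism is *reflection-symmetric* if it contains a field invariant under the reflections of the domain in the three midplanes. For such classes the error is bounded and the leading term is explicit. Let $\Omega,k_x,k_y,k_z$ be the invariants at one vertex, with $k_j$ belonging to the face normal to the $j$-axis. Put
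$$N(h)=\max_\lambda\Big(\lambda_0\Omega+2\pi\sum_j\lambda_jk_j\Big),$$
where $\lambda=(\lambda_0,\lambda_x,\lambda_y,\lambda_z)$ satisfies, for each permutation $(i,j,l)$ of $(x,y,z)$,
$$|\lambda_0|+|\lambda_i|\le L_l,\qquad|\lambda_i|+|\lambda_j|\le L_l.\tag{1.3}$$

**Theorem 1.4.** *For every reflection-symmetric class in a rectangular prism,*
$$8N(h)-C\frac{L_xL_y}{L_z}\le E^{\inf}_P(h)\le8N(h)+CL_x .$$
*In particular, in the unit cube,*
$$E^{\inf}_P(h)=8\max\Big\{|\Omega|,\ 2\pi|k_x|,\ 2\pi|k_y|,\ 2\pi|k_z|,\ \tfrac12|\Omega|+\pi\sum_j|k_j|\Big\}+O(1).$$

The closest earlier result after [2] is in [4]. There the infimum energy $\mathcal E$ of a two-dimensional problem on the spherical octant is computed by means of nonabelian invariants. For reflection-symmetric classes this gives
$$4L_z\mathcal E\le E^{\inf}_P\le4(L_x^2+L_y^2+L_z^2)^{1/2}\mathcal E,$$
a gap of a factor at least $\sqrt3$. The authors ask for an extension to other classes and other polyhedra, and suggest that it may involve a nonabelian minimal connection. Theorem 1.2 shows that, to leading order, an abelian connection with the constraint $m_i\in V_{I_i}$ suffices.

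We do not know whether $E^{\inf}_P-M_P$ is bounded in general, and we claim no rate of convergence in Theorem 1.2. Nor do we address whether the infimum is attained.

Several ideas are borrowed. Duality and the dipole construction come from [1], and the use of one potential per sector comes from [2]. Inserting dipoles into a given map and removing singularities of degree zero are standard for relaxed energies [6, 7]. Minimal connections on a boundary surface occur in [8], and alternating conformal and anticonformal layers are used in [4]. Networks with vector multiplicities are studied in [9], and are related to maps with prescribed singularities in [10].

Section 2 proves the lower bound in Theorem 1.2. Section 3 proves the upper bounds, using three lemmas established in Sections 5 and 6. Prisms are treated in Section 4. The Appendix contains the relations between the invariants.

## 2. Lower bound for general polyhedra

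Let $\mathcal T$ be the finite-dimensional space of sums $t=\sum_at^a\delta_{v^a}$, with $t^a\in V_{v^a}$, that obey the following sum rules in the bases $\{1,u^c\}$. The coefficients of $1$ sum to zero over all vertices, and the coefficients of $u^c$ sum to zero over the vertices of $F^c$. By Lemma A.1, $t(h)\in\mathcal T$. Put $|t|=\sum_a\|t^a\|$, and define $|w|$ likewise.

Let $M(t)$ be the infimum cost of networks with boundary $t$. Let $M_\Gamma(t)$ be the infimum when the segments are restricted to a finite set $\Gamma$. If $\Gamma_0$ is the set of edges and $d_P$ is the least distance between vertices, then
$$d_P|t|\le M(t)\le M_{\Gamma_0}(t)\le C_P|t|.\tag{2.1}$$
For the last inequality, route each coefficient along a spanning tree of the edges of $P$ or of $F^c$. For the first, evaluate a network at $s$, test its boundary against the 1-Lipschitz function $\sum_a\operatorname{sgn}t^a(s)\,(d_P/2-|x-v^a|)_+$, and integrate over $s$.

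Thus $M$ is a norm on $\mathcal T$, and so is $M_\Gamma$ when $\Gamma\supset\Gamma_0$. Since $w(h)-t(h)$ is bounded, only finitely many classes have $M_P(h)$ below a given bound.

By a *cell* we mean a vertex, a closed edge, a closed face or $P$ itself.

**Lemma 2.1.** *For each $\epsilon>0$ there is a $(1+\epsilon)$-Lipschitz map $\Psi:P\to P$ such that every cell $G$ has an open neighbourhood $U_G$ in $P$ with $\Psi(U_G)\subset G$.*

*Proof.* Let $G\ne P$ be a cell and $Q$ a compact subset of its relative interior. Take orthogonal coordinates $(y,z)$ with $G$ spanning $\{z=0\}$. Let $0\le b(y)\le1$ be smooth, compactly supported in the relative interior of $G$, and equal to $1$ near $Q$. Put
$$g(z)=\frac z{|z|}\min\{|z|,(1+\epsilon')(|z|-\delta)_+\},\qquad \Phi(y,z)=\big(y,(1-b)z+b\,g(z)\big).$$
Since $|g(z)-z|\le\delta$, the Lipschitz constant of $\Phi$ is at most $1+\epsilon'+\delta\|\nabla b\|_\infty$. This can be made arbitrarily close to $1$. For small $\delta$, the set where $\Phi$ is not the identity meets only faces containing $G$, so $\Phi$ maps every cell into itself. It also fixes $G$ pointwise and maps a neighbourhood of $Q$ into $G$.

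Treat the cells in order of increasing dimension, starting from the identity map. Suppose that $\Psi$ preserves all cells and has the required property for those preceding $G$. The interior $O$ of $\Psi^{-1}(G)$ in $P$ contains the relative boundary of $G$. Take $Q=G\setminus O$. Then $\Psi\circ\Phi$ has the property for $G$ and retains it for the preceding cells. ∎

*Proof of the lower bound in (1.1).* Every tangent field of finite energy is a $W^{1,2}$-limit of smooth tangent fields homotopic to it [3, Theorem 3.1]. So let $n\in h$ be smooth away from the vertices.

*Step 1. Duality.* The infimum cost is a seminorm on the space of all boundaries of networks, which is a subspace of $\bigoplus_{x\in P}V_x$. The Hahn–Banach theorem therefore gives linear functionals $\phi_x$ on $V_x$ such that $\sum_a\phi_{v^a}(t^a)=M_P(h)$ and, for every cell $G$,
$$|\phi_q(m)-\phi_p(m)|\le2\|m\|\,|q-p|\qquad(p,q\in G,\ m\in V_G).\tag{2.2}$$

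Write $m^\sigma$ for the value of $m$ on $S^\sigma$. We claim that each cell $G$ carries 1-Lipschitz functions $\zeta_G^\sigma$ such that
$$x\mapsto\phi_x(m)-2\sum_\sigma A^\sigma m^\sigma\zeta^\sigma_G(x)\quad\text{is constant on }G\text{ for each }m\in V_G.\tag{2.3}$$

For a vertex take $\zeta^\sigma_G=0$, and for $G=P$ take $\phi_x(1)/8\pi$. For $G=F^c$ take $\phi_x(\chi)/4\pi$, where $\chi$ is whichever of $\chi^c$ and $1-\chi^c$ equals $1$ on $S^\sigma$.

For an oriented edge $G$, regard the step functions $G\to V_G$ as a subspace of $L^1(G\times S^2)$. By (2.2), the functional
$$m\mathbf 1_{[p,q]}\mapsto\tfrac12(\phi_q(m)-\phi_p(m))$$
has norm at most $1$ on this subspace. It is therefore represented by a function on $G\times S^2$ bounded by $1$. Average this function over $S^\sigma$ and take a primitive along $G$ to obtain $\zeta^\sigma_G$.

Extend each $\zeta_G^\sigma$ to a 1-Lipschitz function on $P$.

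*Step 2. Forms on $P$.* Take $\Psi$ from Lemma 2.1. The sets $U_G\setminus\bigcup_{F^c\not\supset G}F^c$ form an open cover of $P$. Let $\{\theta_G\}$ be a smooth partition of unity subordinate to it, and put
$$X^\sigma=\sum_G\theta_G\,d(\zeta_G^\sigma\circ\Psi).$$
These forms vanish near the vertices, where $\Psi$ is locally constant. They satisfy
$$|X^\sigma|\le1+\epsilon,\qquad|dX^\sigma|=\Big|\sum_Gd\theta_G\wedge d(\zeta^\sigma_G\circ\Psi)\Big|\le C_{P,\epsilon}.\tag{2.4}$$
The same bounds hold for their restrictions to faces and edges. Stokes' theorem applies to them, since they are sums of smooth functions times differentials of Lipschitz functions.

Put $\xi(x)=\phi_{\Psi(x)}(1)$ on $P$, and $\eta^c(x)=\phi_{\Psi(x)}(u^c)$ on $F^c$. Only cells contained in $F^c$ contribute to $X^\sigma$ on $F^c$. So (2.3) gives
$$2\sum_\sigma A^\sigma X^\sigma=d\xi\ \text{ on }P,\qquad 2\sum_\sigma A^\sigma(u^c)^\sigma X^\sigma=d\eta^c\ \text{ on }F^c.\tag{2.5}$$

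*Step 3. Forms on $S^2$.* Let $\omega$ be the area form. Choose smooth functions $0\le\rho^\sigma\le1+\epsilon$, compactly supported in $S^\sigma$, with integrals $A^\sigma$. There are smooth 1-forms $\alpha^\sigma$ with
$$\rho^\sigma\omega=\frac{A^\sigma}{4\pi}\omega+d\alpha^\sigma .$$
Integrating over the hemisphere $\{\chi^c=1\}$ gives $\int_{K^c}\alpha^\sigma=A^\sigma(u^c)^\sigma$. If $\vartheta^c$ is the angle about $\mathbf F^c$, it follows that
$$\alpha^\sigma|_{K^c}=A^\sigma(u^c)^\sigma\frac{d\vartheta^c}{2\pi}+df^{\sigma c}\tag{2.6}$$
for smooth functions $f^{\sigma c}$ on $K^c$. None of these objects depends on $h$.

*Step 4. Integration by parts.* The $\rho^\sigma$ have disjoint supports, and $|\nabla n|^2\ge2|n^*\omega|$ pointwise. Hence
$$\begin{aligned}(1+\epsilon)^2E(n)&\ge2\sum_\sigma\int_PX^\sigma\wedge n^*(\rho^\sigma\omega)\\&=\frac1{4\pi}\int_Pd\xi\wedge n^*\omega+2\sum_\sigma\int_PdX^\sigma\wedge n^*\alpha^\sigma-2\sum_{\sigma,c}\int_{F^c}X^\sigma\wedge n^*\alpha^\sigma.\end{aligned}\tag{2.7}$$

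Cut off the vertices by cleaved surfaces lying where $\Psi$ is locally constant. Since $n^*\omega$ is closed and vanishes on the faces, the first term equals $\sum_a\phi_{v^a}(1)\Omega^a/4\pi$. By (2.4), the second term is at most $C_{P,\epsilon}E(n)^{1/2}$ in absolute value.

By (2.5) and (2.6), the contribution of $F^c$ to the last term, including its sign, is
$$-\frac1{2\pi}\int_{F^c}d\eta^c\wedge n^*d\vartheta^c-2\sum_\sigma\int_{F^c}X^\sigma\wedge d(f^{\sigma c}\circ n).$$
The first of these equals $\sum_ak^{ac}\phi_{v^a}(u^c)$. Indeed, $n$ is constant on the edges, and the truncated face and $C^a$ induce opposite orientations on their common arc. The remaining integrals are
$$\int_{F^c}X^\sigma\wedge d(f^{\sigma c}\circ n)=\int_{F^c}(f^{\sigma c}\circ n)\,dX^\sigma-\int_{\partial F^c}(f^{\sigma c}\circ n)\,X^\sigma,$$
which are bounded by $C_{P,\epsilon}$.

The main terms add up to $\sum_a\phi_{v^a}(t^a)=M_P(h)$. Therefore
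$$(1+\epsilon)^2E(n)\ge M_P(h)-C_{P,\epsilon}\big(1+E(n)^{1/2}\big).$$
Absorbing the square root by Young's inequality and renaming $\epsilon$ completes the proof. ∎

## 3. Upper bound for general polyhedra

We start from a fixed field and alter its topology along the segments of a network. The intermediate maps have additional point singularities.

**Definition 3.1.** A *configuration* is a map $n:P\setminus Z\to S^2$ satisfying tangent boundary conditions, where $Z$ is a finite set containing the vertices, whose local Lipschitz constant at $x$ is at most a constant times $\operatorname{dist}(x,Z)^{-1}$. It is *regular* if $Z$ consists of the vertices alone.

Configurations have finite energy. For any $x\in P$, define $w^x$ as at a vertex, using the part in $P$ of the boundary of a small ball or cube centred at $x$. Then $w^x=0$ for $x\notin Z$. Write $w(n)=\sum_xw^x\delta_x$. Call $m\in V_I$ *integral* if it is an integer combination of $1$ and the $\chi^c$ with $I\subset F^c$.

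**Lemma 3.1.** *Let $n$ be a configuration and $I=[p,q]\subset P$. Let $m\in V_I$ be integral and $\epsilon>0$. There is a configuration $n'$, equal to $n$ on the edges except at finitely many points, with*
$$w(n')=w(n)+m(\delta_q-\delta_p),\qquad E(n')\le E(n)+2\|m\|\,|I|+\epsilon .$$

**Lemma 3.2.** *Let $n$ be a configuration that is constant on each edge and has $w^x=0$ unless $x$ is a vertex. For each $\epsilon>0$ there is a regular configuration $n'$ with $w(n')=w(n)$ and $E(n')\le E(n)+\epsilon$.*

**Lemma 3.3.** *Every choice of edge signs is realised by a regular configuration $n_0$. In a rectangular prism, one can arrange that $E(n_0)\le CL_x$ and that its class $h_0$ satisfies $|w(h_0)|+|t(h_0)|\le C$.*

We fix one such $n_0$ for each of the finitely many choices of edge signs.

**Proposition 3.4.** *Let $n_0\in h_0$ have the same edge signs as $h$, and let $\Gamma\supset\Gamma_0$ be finite. Then*
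$$E^{\inf}_P(h)\le E(n_0)+M_\Gamma\big(t(h)-t(h_0)\big)+16\pi\sum_{I\in\Gamma}|I|.$$

*Proof.* Take an optimal network on $\Gamma$ with boundary $t(h)-t(h_0)$. By Lemma A.1, this boundary equals $w(h)-w(h_0)$ and has integer coefficients in the bases $\{1,\chi^c\}$. The coefficients of $1$ in the multiplicities thus form a real flow on the graph $\Gamma$ with integer divergence. So do the coefficients of each $\chi^c$, on the subgraph lying in $F^c$.

Such a flow can be made integer-valued, keeping its divergence and changing each value by less than $1$. To see this, note that the segments with noninteger values form a graph with no node of degree one. If this graph is nonempty, it contains a cycle. Push flow around the cycle until some value first becomes an integer, and repeat.

A segment lies in at most two faces, so rounding changes each multiplicity by at most $8\pi$ in norm. Apply Lemma 3.1 to the segments in turn, starting from $n_0$, and then apply Lemma 3.2. The result is a tangent field with the wrapping numbers of $h$, so it belongs to $h$. Its energy exceeds the stated bound by an arbitrarily small amount. ∎

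*Proof of the upper bounds in Theorem 1.2.* Choose a finite $\delta$-net in the unit sphere of $(\mathcal T,M)$. For each of its points choose a network of cost at most $1+\delta$. Let $\Gamma$ consist of all their segments together with the edges. By (2.1), $M_\Gamma\le(1+C_P\delta)M$ on $\mathcal T$. For small $\delta$, Proposition 3.4 gives the upper bound in (1.1).

Taking $\Gamma=\Gamma_0$ instead gives $E^{\inf}_P(h)\le C_P(1+|w(h)|)$. By Lemma A.1, $|w(h)|\ge\min_\sigma A^\sigma$. A minimal connection for the sector $\sigma$ has $\frac12\sum_a|w^{a\sigma}|$ segments, each of length at least $d_P$, so
$$E^-_P(h)\ge d_P|w(h)|.\tag{3.1}$$
This proves (1.2). ∎

## 4. Rectangular prisms

Let $P=\prod_j[-L_j/2,L_j/2]$, and write $\sigma_j=\operatorname{sgn}s_j$. At every vertex, $V_{v^a}$ is the space $V=\operatorname{span}\{1,\sigma_x,\sigma_y,\sigma_z\}$, which does not depend on the side lengths. Routing along spanning trees therefore gives $M_{\Gamma_0}(t)\le CL_x|t|$. Proposition 3.4 and Lemma 3.3 yield
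$$E^{\inf}_P(h)\le M_{\Gamma_0}(t(h))+CL_x.\tag{4.1}$$

*Proof of Theorem 1.3.* We have $|t(h)|\le|w(h)|+C$ and $|w(h)|\ge\pi/2$. So (4.1) and (3.1) give
$$E^{\inf}_P(h)\le CL_x|w(h)|\le C\kappa E^-_P(h).$$

For the other inequality, let $\chi$ be the indicator of $\{s_z>0\}$ and put
$$b=\chi\sum_{a:\,v^a_y<0}\operatorname{sgn}(v^a_xv^a_z)\,\delta_{v^a}.$$
This is the boundary of an integral network on two edges parallel to the $x$-axis. By Lemmas 3.1 and 3.2, for each positive integer $\nu$ there is a class $h_\nu$ with the edge signs of $h_0$ and with $w(h_\nu)=w(h_0)+\nu b$. Pairing vertices along the edges parallel to the $z$-axis shows that
$$E^-_P(h_\nu)\le8\pi\nu L_z+C_P.$$

Now define
$$\phi_{(x,y,z)}(m)=\frac{4xz}{L_z}\int_{S^2}m\,\sigma_z .$$
Condition (2.2) holds on cells in the top or bottom face, where $|4z/L_z|=2$. On any other cell $G$ we have $V_G\subset\operatorname{span}\{1,\sigma_x,\sigma_y\}$, and $\phi$ vanishes on this space. Testing a network against $\phi$ gives $M(b)\ge8\pi L_x$. Hence $M_P(h_\nu)\ge8\pi\nu L_x-C_P$, and Theorem 1.2 gives
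$$\liminf_{\nu\to\infty}E^{\inf}_P(h_\nu)/E^-_P(h_\nu)\ge\kappa.\qquad∎$$

*Proof of Theorem 1.4.* Let $\varepsilon^a$ be the product of the signs of the coordinates of $v^a$. Reflections reverse the orientation of cleaved surfaces, so $t^a=\varepsilon^a\,\bar t$, where
$$\bar t=\frac\Omega{4\pi}+\frac12\sum_jk_j\sigma_j$$
is the charge at $v=\frac12(L_x,L_y,L_z)$. Below, $(i,j,l)$ is a permutation of $(x,y,z)$.

*Step 1. Upper bound.* Identify $\lambda$ with the functional $m\mapsto\int m\,(\lambda_0+\sum_j\lambda_j\sigma_j)$ on $V$. Its value at $\bar t$ is $\lambda_0\Omega+2\pi\sum_j\lambda_jk_j$. The edges parallel to the $l$-axis carry the space $V_l=\operatorname{span}\{1,\sigma_i,\sigma_j\}$. By the Hahn–Banach theorem, $\lambda|_{V_l}$ has norm at most $L_l$ if and only if there is a number $\mu_l$ with
$$|\lambda_0+\lambda_i\sigma_i+\lambda_j\sigma_j+\mu_l\sigma_i\sigma_j|\le L_l\quad\text{for all signs }\sigma_i,\sigma_j.\tag{4.2}$$
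This says that $|\lambda_0\pm\mu_l|\le L_l-|\lambda_i\pm\lambda_j|$ for both signs. The two resulting intervals for $\mu_l$ are nonempty and intersect exactly when
$$|\lambda_i|+|\lambda_j|\le L_l,\qquad |\lambda_0|+\max(|\lambda_i|,|\lambda_j|)\le L_l.$$
These are the conditions (1.3). Finite-dimensional duality now gives
$$N(h)=\min\Big\{\sum_lL_l\|m_l\|:\ m_l\in V_l,\ \sum_lm_l=\bar t\Big\}.$$
Place an optimal $m_l$ on the four edges parallel to the $l$-axis, each directed towards its endpoint with $\varepsilon^a=1$. This network has boundary $t(h)$ and cost $8N(h)$. The upper bound follows from (4.1).

*Step 2. Slicing.* Let $n\in h$ be smooth, but not necessarily symmetric. It suffices to show that the eighth of $P$ containing $v$ carries energy at least $N(h)-CL_xL_y/L_z$. The other eighths are reduced to this one by reflections, which preserve $|\Omega|$ and the $|k_j|$.

Use the coordinates $y_j=1-2x_j/L_j\in[0,1]$. For $0<r<1$, the cleaved surface $T=\{\max_jy_j=r\}$ consists of three rectangles $R_l\subset\{y_l=r\}$. The energy in question is
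$$\int_0^1dr\sum_l\frac{L_l}2\int_{R_l}|\nabla n|^2.\tag{4.3}$$
Fix $r$, a maximiser $\lambda$ for $N(h)$, and numbers $\mu_l$ satisfying (4.2). Note that $|\mu_l|\le L_l$. Put $\theta_j=1-(y_j/r)^2$, which vanishes on $R_j$. From now on, $\sigma_j$ stands for the sign of $n_j$.

*Step 3. Two identities.* Let $\vartheta_j$ be the angle about the $j$-axis. On $\{s_j\ge0\}$, the form $b_j=(1-s_j)\,d\vartheta_j$ is smooth, with $db_j=\omega$ and $|b_j|\le1$. It vanishes along the circles $\{s_i=0\}$, $i\ne j$. Let $B_j$ be its pullback by the Lipschitz map obtained from $n$ by replacing $n_j$ with $|n_j|$. Then $dB_j=\sigma_jn^*\omega$, and Stokes' theorem gives
$$\int_T\theta_j\sigma_j\,n^*\omega+\int_Td\theta_j\wedge B_j=2\pi k_j.\tag{4.4}$$

On $R_l$, let $\tilde n$ be obtained by replacing both $n_i$ and $n_j$ with their absolute values. Almost everywhere,
$$\tilde n^*\omega=\sigma_i\sigma_jn^*\omega,\qquad\tilde n^*b_i=\sigma_jB_i,\qquad\tilde n^*b_j=\sigma_iB_j.$$
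On the lune $\{s_i,s_j\ge0\}$ we have $b_i-b_j=df$ for a fixed smooth function $f$. Apply Stokes' theorem to $\theta_i\theta_j\,\tilde n^*b_i$. This form vanishes on every side of $R_l$ except $\{y_i=0\}$, where it equals $\theta_j\,d(f\circ\tilde n)$. We obtain
$$\int_{R_l}\big(\theta_i\theta_j\sigma_i\sigma_j\,n^*\omega+\theta_j\sigma_j\,d\theta_i\wedge B_i+\theta_i\sigma_i\,d\theta_j\wedge B_j\big)=O(1).\tag{4.5}$$
Here the right side is
$$\int_{\{y_i=0\}}\theta_j\,d(f\circ\tilde n)-\int_{R_l}\theta_i\,d\theta_j\wedge d(f\circ\tilde n).$$
Integration by parts bounds it by an absolute constant, because $\theta_i$ and $\theta_j$ are monotone functions of separate variables with values in $[0,1]$.

*Step 4. Absorbing the errors.* On $R_l$ put
$$g=\lambda_0+\lambda_i\theta_i\sigma_i+\lambda_j\theta_j\sigma_j+\mu_l\theta_i\theta_j\sigma_i\sigma_j,$$
$$g_i=\lambda_i+\mu_l\theta_j\sigma_j,\qquad g_j=\lambda_j+\mu_l\theta_i\sigma_i .$$
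Combining (4.4), (4.5) and $\int_Tn^*\omega=\Omega$ gives
$$N(h)=\sum_l\int_{R_l}\big(g\,n^*\omega+g_i\,d\theta_i\wedge B_i+g_j\,d\theta_j\wedge B_j\big)+O(L_x).\tag{4.6}$$

Write $g=a+\theta_i\sigma_ig_i$, where $a=\lambda_0+\lambda_j\theta_j\sigma_j$. By (4.2) and convexity, $|a\pm g_i|\le L_l$. Hence $|g|\le L_l-(1-\theta_i)|g_i|$, and likewise with $j$ in place of $i$. Averaging these two inequalities, we bound the integrand in (4.6) by
$$\frac{L_l}2|\nabla n|^2+\sum_{\iota=i,j}|g_\iota|\Big(|d\theta_\iota||\nabla n|-\frac{1-\theta_\iota}4|\nabla n|^2\Big)\le\frac{L_l}2|\nabla n|^2+L_l\sum_{\iota=i,j}\frac{|d\theta_\iota|^2}{1-\theta_\iota}.$$
The last term integrates over $R_l$ to $4L_l(L_i/L_j+L_j/L_i)\le8L_xL_y/L_z$. Substituting in (4.3) proves the lower bound.

In the unit cube, (1.3) says that any two of the four numbers $|\lambda_0|,|\lambda_x|,|\lambda_y|,|\lambda_z|$ sum to at most $1$. The maximum is attained either when one of them is $1$ and the rest vanish, or when all equal $\frac12$. This gives the stated formula. ∎

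## 5. Inserting and removing singularities

Let $I=[p,q]$ be a segment in $P$. Take positively oriented orthogonal coordinates $(y,z)\in\mathbb R\times\mathbb C$ in which $p=(0,0)$ and $q=(\ell,0)$. Near the open segment, $P$ coincides with $(0,\ell)\times W$, where
$$W=\{re^{i\varphi}:r\ge0,\ 0\le\varphi\le\beta\}.$$
Here $\beta=2\pi$ if $I$ lies in no face, $\beta=\pi$ if it lies in exactly one, and $\beta$ is the dihedral angle if it lies in an edge. Each side of $W$ corresponds to a face containing $I$. We first construct the cross-section of the map to be inserted.

**Lemma 5.1.** *Let $\mathbf e\in S^2$ lie on $K^c$ for every $F^c\supset I$. Let $m\in V_I$ be integral and $\epsilon>0$. There is a Lipschitz map $U:W\to S^2$ that equals $\mathbf e$ near $0$ and for $|z|\ge1$, sends each side of $W$ into the corresponding circle, and has degree $m(s)$ at almost every $s$. It satisfies*
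$$\int_W|\nabla U|^2\le2\|m\|+\epsilon.$$

*Proof.* Let $\gamma$ and $\psi$ be colatitude and longitude about the pole $\mathbf e$, and put $\rho=\log r$. A *layer* is a map of the form
$$\psi=\psi_0+\frac{\alpha\varphi}\beta,\qquad\gamma=\gamma(\rho),\qquad|\gamma'|=\frac{|\alpha|}\beta\sin\gamma+\delta,$$
where $\delta>0$. It is defined on the finite $\rho$-interval in which $\gamma$ runs from $0$ to $\pi$ (a *descending* layer) or from $\pi$ to $0$ (an *ascending* layer). It covers a lune of area $2|\alpha|$ once, with sign $\operatorname{sgn}(\alpha\gamma')$. Its energy is
$$\beta\int\Big(\gamma'^2+\frac{\alpha^2}{\beta^2}\sin^2\gamma\Big)d\rho\le\int_0^\pi(2|\alpha|\sin\gamma+\beta\delta)\,d\gamma=4|\alpha|+\pi\beta\delta .$$

Equal numbers of descending and ascending layers can be stacked alternately and extended by $\mathbf e$ at both ends. The result is Lipschitz, and a dilation puts its nonconstant part in $|z|\le1$. Since $\delta$ is arbitrary, it remains to choose layers that respect the boundary conditions and whose signed lunes add up to $m$ without cancellation.

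*Interior.* Here $m$ is an integer. Use $|m|$ descending layers with $\alpha=2\pi\operatorname{sgn}m$, and ascending layers with $\alpha=0$.

*Face.* The circle $K^c$ consists of two opposite meridians, and $m$ takes an integer value on each hemisphere. A descending layer with $\psi_0$ on either meridian and $\alpha=\pm\pi$ covers whichever hemisphere we wish, with whichever sign we wish. Use as many of these as $m$ requires, and ascending layers with $\alpha=0$ along $K^c$.

*Edge.* The two circles consist of meridians $\psi_1<\psi_2<\psi_3<\psi_4$, where $\psi_1$ and $\psi_3$ belong to the side $\varphi=0$. Let $Q_j$ be the lune between $\psi_j$ and $\psi_{j+1}$, indexed cyclically. A layer over $Q_j$ respects the boundary conditions if it starts on the odd meridian bounding $Q_j$. It then has sign $(-1)^{j+1}$ if descending, and the opposite sign if ascending.

Let $m_j$ be the value of $m$ on $Q_j$, and put $a_j=(-1)^{j+1}m_j$. Over $Q_j$ use $a_j$ descending layers if $a_j>0$, and $|a_j|$ ascending layers if $a_j<0$. The sum $\sum_ja_j$ vanishes when $m$ is constant or is the indicator of one of the hemispheres, hence for all $m\in V_I$. So the numbers of descending and ascending layers agree. ∎

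*Proof of Lemma 3.1.* By subdividing $I$, we may assume that the open segment avoids $Z$. Add $p$ and $q$ to $Z$, and put $d(y)=\min(y,\ell-y)$. For small $\tau$, the spindle $\{|z|\le2\tau d(y)\}$ meets $Z$, and the faces not containing $I$, at most at $p$ and $q$. Inside it, $P$ is given by $z\in W$, and $|\nabla n|\le C_n/d(y)$.

Put $\mathbf e=n(\ell/2,0)$. Let $R(y)$ be the rotations with $R(\ell/2)=\mathrm{Id}$ and angular velocity $n\times\partial_yn$, evaluated at $(y,0)$. Then $R(y)\mathbf e=n(y,0)$ and $|R'|\le C_n/d(y)$. If $I\subset F^c$, the angular velocity is parallel to $\mathbf F^c$, so $R(y)$ fixes $\mathbf F^c$. Thus $R(y)$ preserves both $m$ and the boundary conditions.

With $U$ from Lemma 5.1, define
$$n'(y,z)=\begin{cases}R(y)\,U\big(z/(\tau d(y))\big),&|z|\le\tau d(y),\\[2pt] n\big(y,\,2z-2\tau d(y)\,z/|z|\big),&\tau d(y)\le|z|\le2\tau d(y),\end{cases}$$
and $n'=n$ elsewhere. This is a configuration. It agrees with $n$ on the open segment, and hence on the edges.

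The $z$-derivatives in the inner region contribute $\ell\int_W|\nabla U|^2$ to the energy. All other derivatives in the spindle are bounded by $C_{n,U}/d(y)$, uniformly in $\tau$. The cross-sections have area $O(\tau^2d(y)^2)$, so these derivatives contribute $O(\tau^2)$. This proves the energy bound.

To compute $w^q$, use a small cube centred at $q$ with one face orthogonal to $I$. It meets the spindle in a cross-section, with normal along $q-p$. The outer part of this cross-section is a reparametrisation of the old one, and the inner part adds $m$ to the degree. At $p$ the orientation is opposite. No other $w^x$ changes. ∎

We shall use the following elementary fact. *If a Lipschitz map from a closed subset of a compact set in $\mathbb R^3$ to a sphere has a continuous extension, then it has a Lipschitz extension.* To see this, take a Lipschitz extension with values in the ambient Euclidean space. Correct it by a Lipschitz function vanishing on the subset, so that it is uniformly close to the continuous extension, and then normalise.

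*Proof of Lemma 3.2.* Let $x\in Z$ not be a vertex, and let $B=P\cap\overline B_r(x)$ with $r$ small. We define a Lipschitz map $g$ on $\partial B$, equal to $n$ on the spherical part.

The flat part of $\partial B$ is empty, a disc, or two half-discs with a common diameter on an edge. On that diameter let $g$ be the constant value of $n$. On the boundary of each flat piece, $g$ is now a loop in the corresponding circle $K^c$. Since $w^x=0$, its winding number is zero by Lemma A.1(iv). So $g$ extends over the piece with values in $K^c$.

The resulting map on $\partial B$ has degree zero, as we see by evaluating at a point off the circles. It therefore has a Lipschitz extension $g$ to $B$. For $0<\lambda<1$, replace $n(x+z)$ by
$$n(x+rz/|z|)\ \text{ if }\lambda r\le|z|\le r,\qquad g(x+z/\lambda)\ \text{ if }|z|\le\lambda r .$$
The new energy in $B$ is at most $C_nr+\lambda\int_B|\nabla g|^2$. Choose first $r$ and then $\lambda$ small, and repeat for the remaining points of $Z$ that are not vertices. ∎

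## 6. Constructing reference configurations

*Proof of Lemma 3.3.*

*Step 1. General polyhedra.* The construction is of the kind used in [5]. Cut off the vertices by planes to obtain a polyhedron $P'$, and assign the prescribed directions on what remains of the edges. On each truncated face, choose angles representing these directions and extend them to a real Lipschitz function. This defines a map from the truncated face to $K^c$.

Since $S^2$ is simply connected, the map extends over each of the new faces. Alter the extension on one of them so that the degree on $\partial P'$ is zero, and then extend over $P'$. All these extensions can be taken Lipschitz. In the pyramids that were cut off, make the map constant along rays from the vertex. The result is a regular configuration.

*Step 2. The cube.* Carry out Step 1 on $[-1,1]^3$, also prescribing the value $(1,0,0)$ at the centres of the top and bottom faces. Along the $z$-axis the map is then a loop in $S^2$. Contract this loop and use the homotopy extension property, keeping $\partial P'$ fixed. We obtain a regular configuration $n_*$ that is constant on the $z$-axis. Fix one such map for each of the $2^{12}$ choices of edge signs.

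*Step 3. Stretching.* Let $\psi_j:[-L_j/2,L_j/2]\to[-1,1]$ be the continuous odd function that vanishes for $|x|\le(L_j-L_z)/2$ and has slope $2/L_z$ elsewhere. Put
$$n_0(x,y,z)=n_*(\psi_x(x),\psi_y(y),\psi_z(z)).$$
This is a regular configuration with the same invariants as $n_*$.

The region where $\psi_x$ and $\psi_y$ are both nonzero carries energy $\frac12L_zE(n_*)$. Where both vanish, $n_0$ is constant. The remaining region has volume at most $2L_xL_z^2$. It is mapped into the planes $x=0$ and $y=0$, which stay away from the vertices, so $|\nabla n_0|\le C/L_z$ there. Thus $E(n_0)\le CL_x$. ∎

## Appendix A. Relations between the invariants

Faces through a common point have distinct circles $K^c$. Hence $1$ and the corresponding $\chi^c$ are linearly independent, and form a basis of $V_x$.

**Lemma A.1.**

(i) *$\sum_a\Omega^a=0$, and $\sum_{v^a\in F^c}k^{ac}=0$ for every face.*

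(ii) *If $h$ and $h_0$ have the same edge signs, then $t(h)-t(h_0)=w(h)-w(h_0)$, and this difference has integer coefficients in the bases $\{1,\chi^c\}$.*

(iii) *No $w^a$ vanishes identically.*

(iv) *In the situation of Lemma 3.2, let $x\in\partial P$ not be a vertex. Each arc in which a small sphere about $x$ meets a face $F^c$ is mapped to a loop in $K^c$ of winding number zero.*

*Proof.* For (i), cut off the vertices. The field has degree zero on the boundary of the resulting solid, and winding number zero on the boundary of each truncated face.

Let $K=\bigcup_cK^c$. The group $H_2(S^2,K)$ is the group of integer-valued functions on the set of sectors. The boundary map to $H_1(K)$ has the constants as its kernel, and sends $\chi^c$ to $[K^c]$. It sends $w^x$ to the class of the loop obtained by restricting $n$ to the boundary of a cleaved surface about $x$.

In (ii), the arcs on $F^c$ at $v^a$ have the same endpoints for the two classes. They therefore differ by an integer number $j^c=k^{ac}(h)-k^{ac}(h_0)$ of turns. It follows that
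$$w^a(h)-w^a(h_0)-\sum_cj^c\chi^c$$
is an integer constant. Taking mean values over $S^2$ identifies $w^a(h)-w^a(h_0)$ with $t^a(h)-t^a(h_0)$.

In (iii), the arcs at $v^a$ lie in distinct circles, and each joins two distinct points. Their sum is a nonzero cycle in the graph $K$, so $w^a\ne0$.

In (iv), the arcs are mapped to loops because $n$ is constant on each edge. The sum of their classes is the boundary of $w^x=0$. Distinct circles are independent in $H_1(K)$, so each winding number vanishes. ∎

## References

[1] H. Brezis, J.-M. Coron and E. H. Lieb, Harmonic maps with defects, *Comm. Math. Phys.* 107 (1986), 649–705.

[2] A. Majumdar, J. M. Robbins and M. Zyskin, Energies of $S^2$-valued harmonic maps on polyhedra with tangent boundary conditions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 25 (2008), 77–103.

[3] A. Majumdar, J. M. Robbins and M. Zyskin, Lower bound for energies of harmonic tangent unit-vector fields on convex polyhedra, *Lett. Math. Phys.* 70 (2004); arXiv:math-ph/0406005.

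[4] A. Majumdar, J. M. Robbins and M. Zyskin, Tangent unit-vector fields: nonabelian homotopy invariants and the Dirichlet energy, arXiv:0907.0478; announced in *C. R. Math.* 347 (2009), 1159–1164.

[5] J. M. Robbins and M. Zyskin, Classification of unit-vector fields in convex polyhedra with tangent boundary conditions, *J. Phys. A* 37 (2004); arXiv:math-ph/0402025.

[6] F. Bethuel, H. Brezis and J.-M. Coron, Relaxed energies for harmonic maps, in *Variational Methods*, Birkhäuser, 1990, 37–52.

[7] F. Bethuel and X. Zheng, Density of smooth functions between two manifolds in Sobolev spaces, *J. Funct. Anal.* 80 (1988), 60–75.

[8] J. Bourgain, H. Brezis and P. Mironescu, $H^{1/2}$ maps with values into the circle: minimal connections, lifting, and the Ginzburg–Landau equation, *Publ. Math. IHÉS* 99 (2004), 1–115.

[9] A. Marchese, A. Massaccesi and R. Tione, A multi-material transport problem and its convex relaxation via rectifiable $G$-currents, arXiv:1712.08942.

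[10] S. Baldo, V. P. C. Le, A. Massaccesi and G. Orlandi, Energy minimizing maps with prescribed singularities and Gilbert–Steiner optimal networks, arXiv:2112.12511.
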